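\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\UDP}{\textsf{UUDP-MIN}}
\newcommand{\SMP}{\textsf{SMP}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\In}{\mathrm{in}}
\newcommand{\Out}{\mathrm{out}}
\newcommand{\tot}{\mathrm{tot}}
\newcommand{\abv}{\mathrm{above}}
\newcommand{\eps}{\epsilon}

\title{Geometric Pricing: Approximation Schemes Exist\\ Exactly up to Dimension Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller has to price $n$ points in the plane. Each of $m$ consumers has a budget and looks only at the points in her own north-east quadrant. She buys the cheapest of them, or in a second model all of them, if she can afford to. How much of the optimal revenue can the seller collect in polynomial time?

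Chalermsook, Elbassioni, Nanongkai and Sun introduced these \emph{geometric pricing} problems in every dimension $d$. They gave quasi-polynomial approximation schemes for $d=2$, proved APX-hardness for $d=4$, and asked whether $d=2$ admits a PTAS.

We show that it does, in both models, with running time $f(\eps)\,(m+n)^{O(1)}$. Such a running time appears to be new even for the highway problem, which is the special case where the points lie on a line. We also prove that both problems are APX-hard for $d=3$. Hence, unless $\mathsf P=\mathsf{NP}$, geometric pricing has a PTAS if and only if $d\le 2$.
\end{abstract}

\section{Introduction}

We study two pricing problems introduced by Chalermsook, Elbassioni, Nanongkai and Sun~\cite{CENS}. The input lists $n$ items and $m$ consumers, each of which is a point of $\mathbb R^d_{\ge0}$. The coordinates of an item measure its quality in $d$ attributes, and those of a consumer are her minimum requirements. Consumer $\mathbf C$ has a budget $b_{\mathbf C}$ and the consideration set
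\[
S_{\mathbf C}=\{\mathbf I:\ \mathbf I[j]\ge \mathbf C[j]\text{ for }j=1,\dots,d\}.
\]
The seller has unlimited supply and chooses nonnegative prices to maximize revenue. In the \emph{min-buying} problem $d$-\UDP, a consumer buys the cheapest item of $S_{\mathbf C}$ if its price is at most $b_{\mathbf C}$. In the \emph{single-minded} problem $d$-\SMP, she buys all of $S_{\mathbf C}$ if the total price is at most $b_{\mathbf C}$.

With arbitrary consideration sets both problems are very hard to approximate~\cite{BK,CLN}. The purpose of the model is to find out how much easier they become when there are few attributes. It is shown in~\cite{CENS} that both are solvable exactly for $d=1$, have quasi-polynomial time approximation schemes (QPTASs) for $d=2$, and are APX-hard for $d=4$. A PTAS for $d=2$ is posed there as an open problem. For $d=3$ that paper proves only NP-hardness, which leaves room for a PTAS as well.

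\subsection{Our Results and Techniques}

We settle both remaining dimensions.

\begin{theorem}\label{thm:main}
Both $2$-\UDP{} and $2$-\SMP{} have deterministic $(1+\eps)$-approximation algorithms running in time $f(\eps)\,(m+n)^{O(1)}$, where the exponent does not depend on $\eps$.
\end{theorem}

\begin{theorem}\label{thm:hard}
For some $\eps>0$, it is NP-hard to approximate $3$-\UDP{} or $3$-\SMP{} within $1+\eps$.
\end{theorem}

A scheme as in Theorem~\ref{thm:main} is called an EPTAS. Our $f$ is doubly exponential in a power of $1/\eps$. For $2$-\SMP{} it cannot be polynomial unless $\mathsf P=\mathsf{NP}$, because the highway problem is strongly NP-hard~\cite{ERRS}. Table~\ref{tab} shows the resulting picture.

\begin{table}[h]
\centering\small
\begin{tabular}{|l|c|c|c|c|}
\hline
Both models & $d=1$ & $d=2$ & $d=3$ & $d\ge4$\\\hline
Chalermsook et al.~\cite{CENS} & Polytime & QPTAS & NP-hard & APX-hard\\\hline
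This paper & & EPTAS & APX-hard & \\\hline
\end{tabular}
\caption{Approximation schemes for $d$-\UDP{} and $d$-\SMP.}\label{tab}
\end{table}

\paragraph{Approximation scheme}
A line that cuts a solution crosses about $\log m$ price levels. Recording each crossing costs $\log n$ bits, which is why dynamic programming has so far taken quasi-polynomial time. We reduce both factors.

Let $N$ be the size of the instance after padding. Quantiles of the input points let us name a crossing with $O((\log\log N)^2)$ bits. The main work is to show that $\log N/(\log\log N)^3$ crossings suffice. Discarding consumers does not disconnect the instance, since an item affects a whole quadrant. We therefore group the levels into wide \emph{bands} and keep crude bounds for all bands. A shifting argument and planar separators then ensure that each subproblem needs accurate bounds in only a few bands. Finally, the bounds pass through logarithmically many rounds of recursion, so we round them in a way that keeps the errors from accumulating.

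\paragraph{Hardness}
Three attributes can express ``this interval contains my position and is recent enough''. This lets us encode a non-crossing matching with three price levels, and a union of $K$ such matchings with $3K+1$ levels. The number of consumers is exponential in $K$, so the reduction must start from hard instances with constant $K$.

\subsection{Related Work}

Guruswami et al.~\cite{GHK} gave logarithmic approximations for unlimited-supply pricing and introduced the highway problem. This is $2$-\SMP{} with the items on a line of negative slope. It has a QPTAS by Elbassioni, Sitters and Zhang~\cite{ESZ} and a PTAS by Grandoni and Rothvo\ss~\cite{GR}, whose running time has an exponent of order $(1/\eps)^{1/\eps}$. The latter result and~\cite{CENS} are the closest to ours. For general consideration sets, see the hardness results of Briest and Krysta~\cite{BK} and of Chalermsook, Laekhanukit and Nanongkai~\cite{CLN}.

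Our algorithm borrows several ideas. Shifting and randomized dissection come from \cite{Baker,Arora,GR}. Lemma~\ref{lem:cut} adapts the cheap balanced cuts of Adamaszek, Har-Peled and Wiese~\cite{AHW}. Chuzhoy and Ene~\cite{CE} reduce the number of subproblems for independent sets of rectangles by rounding to instance-dependent grids. One of our two rounding rules is the merge-and-reduce method~\cite{BS}.

Our hardness proof uses geometrically scaled budgets and multiplicities, as in~\cite{BK,CLN}. It also depends on the monotone expanders of Bourgain and Yehudayoff~\cite{BY}, whose connection to non-crossing matchings is discussed in~\cite{DSW}.

\section{Approximation Scheme (Proof of Theorem~\ref{thm:main})}\label{sec:alg}

We treat the two buying rules together. Let $\oplus$ be either $+$ or $\max$, with the empty $\oplus$ equal to $0$. An instance of the \emph{quadrant problem} has $N$ points, where $N$ is a power of two. At most $\sqrt N$ of them are items and the rest are consumers. The $x$-coordinates (\emph{positions}) and the $y$-coordinates (\emph{heights}) each form a permutation of $\{0,\dots,N-1\}$.

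A solution $\mu$ gives each item $i$ a value $\mu_i\ge0$. For a point $(x,y)$ and a region $A$, put
\[
F(x,y)=\bigoplus_{i:\ x_i\ge x,\ y_i\ge y}\mu_i,\qquad
\mu_A(y)=\bigoplus_{i\in A:\ y_i\ge y}\mu_i .
\]
Consumer $c$ pays $r_c(F(c))$, where $r_c:\mathbb R_{\ge0}\to[0,1]$ is arbitrary except that $r_c(0)=0$. For an interval $J$ we write $r_c(J)=\inf_J r_c$, and we assume that this is computable in polynomial time.

Throughout, $\eps=1/q$ for an integer $q\ge10$, and
\[
\lambda=\lceil\log\log N\rceil,\qquad \Lambda=2^{\lambda^2},\qquad S=\lfloor\log N/\lambda^3\rfloor .
\]
We assume $\lambda\ge q^{C_0}$ for a sufficiently large absolute constant $C_0$.

\begin{theorem}\label{thm:core}
In time $N^{O(1)}$ one can find a solution whose total payment is at least
\[
(1-10\eps)\sum_c r_c\big([(1-3\eps)F^*(c),\,(1+3\eps)F^*(c)]\big)-N/\log^2N
\]
for every integral solution $\mu^*$ with $\sum_i\mu^*_i\le N/2$. Here $F^*$ is the function $F$ of $\mu^*$.
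\end{theorem}

Theorem~\ref{thm:main} follows by scaling prices and duplicating consumers (Appendix~\ref{app:red}). For \SMP, values are prices and $\oplus=+$. For \UDP, values are inverse prices and $\oplus=\max$.

\subsection{Sketches and Frames}

A \emph{slab} is an interval of positions. For a dyadic slab $\Delta$, let $3\Delta$ be its union with its neighbors of the same length. Sort the points with position in $3\Delta$ by height, and mark every $\lceil|\Delta|/\Lambda\rceil$-th height. For a slab $X$, let $U(X)$ consist of $0$, $N-1$, and the marks of all $\Delta$ with $X\subseteq3\Delta$. Then:
\begin{itemize}
\item $|U(X)|\le\Lambda^2$, and $U(X)\subseteq U(X')$ whenever $X'\subseteq X$;
\item at most $2|X|/\Lambda$ points of $X$ lie strictly between two consecutive heights of $U(X)$.
\end{itemize}
For the second property, take a $\Delta$ that meets $X$ and has $|X|\le|\Delta|<2|X|$.

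A \emph{box} is a set $B=X\times Y$, where $X$ is a slab and $Y$ is an interval of heights with $\min Y\in U(X)$. The algorithm stores intervals of values with endpoints in
\[
\mathcal V=\{a2^e:\ a,e\in\mathbb Z,\ 0\le a\le\Lambda,\ |e|\le\Lambda\}.
\]
We write $[a,b]\oplus[a',b']=[a\oplus a',b\oplus b']$.

A \emph{sketch} $\sigma$ for $B$ is a set of \emph{assertions} $(y,J)$, where $y\in U(X)\cap Y$ and $J$ is an interval. A non-increasing function $g$ \emph{obeys} $\sigma$ if $g(y)\in J$ for all its assertions. In that case, at every height $y$, the value $g(y)$ lies in
\[
\sigma[y]=\Big[\max_{(y',J)\in\sigma,\ y'\ge y}\min J,\ \ \min_{(y',J)\in\sigma,\ y'\le y}\max J\Big],
\]
where the defaults are $0$ and $\infty$. Contradictory sketches are discarded.

A \emph{state} is a triple $(B,\In,\Out)$ of a box and two sketches with at most $S$ assertions each. The sketch $\In$ is an assumption about the items outside $B$, and $\Out$ is a promise about those inside.

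A \emph{frame} for $B$ consists of the following data.
\begin{itemize}
\item \emph{Walls} $\min X=x_0<\dots<x_\gamma=\max X+1$, with $\gamma\ge2$. The inner walls are multiples of the largest power of two not exceeding $\max(1,|X|/\Lambda)$.
\item A partition of each \emph{column} $[x_{i-1},x_i)\times Y$, at heights of $U(X)$, into boxes called \emph{tiles}. There are at most $S$ tiles in all.
\item An interval $\tot(A)$ for each tile $A$.
\end{itemize}
Let $\abv(A)$ be the $\oplus$ of $\tot(A')$ over the tiles $A'$ above $A$ in its column. Let $B_i=[x_i,x_\gamma)\times Y$ be the part of $B$ to the right of wall $i$.

A \emph{labeling} for the state $(B,\In,\Out)$ puts two sketches $P_i,Q_i$ on each wall $i$. We require that $P_0=\Out$, that $Q_\gamma=\In$, and that the zero function obeys $P_\gamma$. The sketch $P_i$ describes $B_i$, and $Q_i$ describes $B_i$ together with the outside.

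Let $A$ be a tile in column $i$, and let $P,Q$ be the restrictions of $P_i,Q_i$ to the heights of $A$. A state $(A,\In',\Out')$ \emph{fits} the labeling if:
\begin{enumerate}
\item[(F1)] $\tot(A)\supseteq\Out'[y]$ for the lowest height $y$ of $A$;
\item[(F2)] each assertion $(y,J)$ of $P_{i-1}$ at a height of $A$ has $J\supseteq P[y]\oplus\Out'[y]\oplus\abv(A)$, and the same holds with $Q_{i-1},Q$ in place of $P_{i-1},P$;
\item[(F3)] each assertion $(y,J)$ of $\In'$ has $J\supseteq Q[y]\oplus[0,\max\abv(A)]$.
\end{enumerate}

A whole labeling may be too large to enumerate, so we assemble it in parts. The \emph{boundary} of a set $Z$ of tiles consists of the pairs (wall, height) for which exactly one adjacent tile belongs to $Z$. A \emph{splitting} of a finite set divides it in two, recursively, until single elements remain. A labeling is \emph{narrow} if the tiles have a splitting in which every set has at most $S$ assertions on its boundary.

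\subsection{Algorithm}

We process the states in order of increasing $|X|$. The \emph{value} of $(B,\In,\Out)$ is the best of the following options, or $-\infty$ if there is none.
\begin{enumerate}
\item \emph{Stop.} Choose values for the items of $B$ so that $\mu_B$ obeys $\Out$. This earns $r_c(\In[y_c])$ if $|X|=1$ and $B$ contains a consumer $c$. Otherwise it earns $0$.
\item \emph{Divide.} Choose a frame, a narrow labeling, and a fitting state for every tile. This earns the sum of the values of these states.
\end{enumerate}
We return the item values of the best state whose box is $[0,N)^2$ and whose sketch $\In$ is obeyed by the zero function.

\begin{lemma}\label{lem:sound}
The algorithm runs in time $N^{O(1)}$. Its solution collects at least the value of the returned state.
\end{lemma}
\begin{proof}
There are at most $N^4$ boxes. Each has $\Lambda^{O(S)}=N^{o(1)}$ states and frames. Option 1 is a linear program when $\oplus=+$. When $\oplus=\max$, make each value as large as the upper bounds allow and check the lower bounds.

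For Option 2, fix a frame. Tabulate the best sum for every set $Z$ of tiles and every choice of at most $S$ assertions on its boundary. For a single tile, try all its states. For a larger $Z$, try all partitions in two and all pairs of entries that agree on their common boundary. This table also has $N^{o(1)}$ entries.

For correctness, let $\nu$ be the values chosen for a state $(B,\In,\Out)$, extended arbitrarily to all items. Let $E_x(y)$ be the $\oplus$ of $\nu_i$ over the items $i\notin B$ with $x_i\ge x$ and $y_i\ge y$. We prove two claims by induction:
\begin{itemize}
\item $\nu_B$ obeys $\Out$;
\item if $E_x$ obeys $\In$ for every $x\in X$, then the consumers of $B$ pay at least the value of the state.
\end{itemize}
Both are clear for Option 1. In Option 2, (F1) shows that $\tot(A)$ contains the total value of $A$. Applying (F2) from right to left shows that $\nu_{B_i}$ obeys $P_i$, which gives the first claim. Under the hypothesis of the second claim, (F2) also shows that $E_x\oplus\nu_{B_i}$ obeys $Q_i$. For a tile $A$ in column $i$, the contribution from outside $A$ is $E_x\oplus\nu_{B_i}$ combined with some of the items above $A$ in its column. By (F3) it obeys $\In'$, so induction applies to $A$.
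\end{proof}

\subsection{Existence of Narrow Labelings}

It remains to exhibit frames and labelings of large value. The rest of this section is analysis only. We begin by removing very small item values.

\begin{lemma}\label{lem:sparse}
There is an integral solution $\mu$ with $|F-F^*|\le\eps F^*$ everywhere, in which every item has $\mu_i=0$ or $\mu_i\ge F(x_i,y_i)/(2\log^2N)$.
\end{lemma}

The proof is in Appendix~\ref{app:sparse}. From now on $\mu$ and $F$ refer to this solution, so $F\le N$. Give consumer $c$ the weight $w_c=r_c([(1-\eps)F(c),(1+\eps)F(c)])$, and put $W=\sum_cw_c$. We will \emph{drop} consumers of total weight at most $10\eps W+N/\log^2N$, and earn $w_c$ from each survivor. By Lemma~\ref{lem:sound}, this proves Theorem~\ref{thm:core}.

We use the parameters
\[
h=3\lambda^2,\quad k=\lambda^{15},\quad\theta=1+\lambda^{-3},\quad\Gamma=(8k+2)^q,\quad D=\log^2N .
\]
Let $\Theta$ be the least power of $\theta$ that is at least $N^{1/k}$, and let $T=\Theta^{4h}$. Note that $\theta^h=1+O(1/\lambda)$, that $\Gamma hk\le\sqrt{\log N}$, and that $D^{10}\le\Lambda\le\Theta$. For a function $g$, let $\hat g$ be $g$ rounded down to a power of $\theta$, with $0$ left unchanged.

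\paragraph{\underline{Step 1:} Bands and rungs}
Choose $s\in\{1,\dots,q\}$ uniformly and put $t_j=T^{jq-s}$. A point $(x,y)$ is in \emph{band} $j$ if $t_j\le F(x,y)<t_{j+1}$. At most $k$ bands occur. Drop the consumers with $F(c)=0$, which have weight $0$. Also drop each consumer of band $j$ with $F(c)<Tt_j$. A given consumer is dropped by this second rule with probability $\eps$.

Cover the positions at which band $j$ occurs greedily. Take the first uncovered such position $\alpha$, and a longest horizontal segment $a=[\alpha,\beta]\times\{y_a\}$ in the band that starts there. Call $a$ a \emph{rung}, and repeat. When we say that a rung contains a position or a slab, we refer to $[\alpha,\beta]$. By the greedy choice,
\begin{equation}\label{eq:two}
\text{the positions of any horizontal segment in band $j$ lie in at most two of its rungs.}
\end{equation}
The functions $F(x,\cdot)$ and $F(x+1,\cdot)$ differ only if $x$ is the position of an item. So at most $2\sqrt N+1$ positions are endpoints of rungs.

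A consumer $c$ \emph{depends} on the rung of her band that contains $x_c$, and on the next two rungs of that band. Whenever we \emph{delete} a rung, we drop the consumers who depend on it. The solution $\mu$ never changes.

\paragraph{\underline{Step 2:} A tree of slabs aligned with the rungs}
We refine $[0,N)$ in stages into \emph{live} and \emph{dead} slabs. Stage $0$ has a single live slab. A rung is \emph{hidden} at a stage if $\alpha-1$ and $\beta+1$ lie in the same live slab.

To obtain the next stage, divide each live slab $X$ into blocks whose length is the largest power of two not exceeding $\max(1,|X|/\log^4N)$. Each block containing an endpoint of a rung that is not hidden becomes a dead slab. We also cut $X$ at a block boundary nearest its middle. The remaining maximal intervals are live.

A rung that meets $X$ and is not hidden contains an end of $X$, so there are at most $2k$ such rungs. Hence $X$ produces at most $4k$ dead slabs and at most $8k+2$ slabs in all. If $|X|\ge2$, each has length at most $2|X|/3$.

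The \emph{generation} of a rung is the first stage at which it is not hidden. Choose $g_0\in\{1,\dots,q\}$ uniformly, and delete the rungs whose generation is congruent to $g_0$ modulo $q$. The stages $0,g_0,g_0+q,g_0+2q,\dots$ form the \emph{levels} of a tree of slabs, in which dead slabs and single positions are leaves. The tree has depth $O(\log N)$, and each slab has at most $\Gamma$ children. Their boundaries are legal walls, since $(2\log^4N)^q\le\Lambda$.

A rung is \emph{old} at a level if its generation is smaller than that level's stage.

\begin{observation}\label{obs:old}
At every level other than the root:
\begin{enumerate}
\item[(a)] an old rung that meets a live slab contains it, along with one more position on each side;
\item[(b)] an undeleted rung that contains the first or last position of a slab is old.
\end{enumerate}
\end{observation}
\begin{proof}
In (a), both endpoints of the rung already lie in dead slabs. In (b), the rung is not hidden. Its generation cannot equal the current stage, because it is undeleted.
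\end{proof}

Next, delete every rung independently with probability $\eps$. For each live slab of the tree, list the old rungs containing it in order of their bands. The slab is \emph{crowded} if $\lambda^2$ consecutive rungs in this list escape the independent deletion. This has probability at most $ke^{-\eps\lambda^2}$. Declare the crowded slabs dead, remove their descendants, and drop all consumers in dead slabs.

Dead blocks of slabs of length at least $\log^4N$ cover $O(kN/\log^3N)$ positions. The other dead blocks are single endpoints of rungs. Crowded slabs cover $O(Nke^{-\eps\lambda^2}\log N)$ positions in expectation. Each of the two deletion rules drops a given consumer with probability at most $3\eps$. We can therefore fix the random choices so that the weight dropped so far is at most $7\eps W+N/(2\log^2N)$.

\paragraph{\underline{Step 3:} Cutting slabs into boxes}
We use the following lemma, proved in Appendix~\ref{app:cut}.

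\begin{lemma}\label{lem:cut}
Consider a table with at most $\Gamma$ columns and $k$ rows, containing disjoint weighted horizontal segments of cells. Fewer than $\lambda^2$ segments are protected. One can delete unprotected segments, carrying at most an $\eps$ fraction of the unprotected weight, so that the following holds. Call a cell \emph{occupied} if it lies in a remaining segment. Call a maximal vertical run of cells that avoids the deleted segments a \emph{stack}. Then:
\begin{enumerate}
\item[(a)] every stack has at most $\lambda^3$ occupied cells;
\item[(b)] the stacks have a splitting in which, for every set $Z$, at most $\lambda^3$ pairs of horizontally adjacent occupied cells have exactly one cell in $Z$.
\end{enumerate}
\end{lemma}

We build boxes from the root down. Each box $B$ receives an interval $I(B)$ of bands, and the root box receives all bands. For each live slab $v$ we maintain two properties. The boxes of $v$ have disjoint intervals, and these intervals contain no band of a deleted old rung containing $v$. The old rungs that contain $v$ and have their band in $I(B)$ are \emph{inherited} by $B$. There are fewer than $\lambda^2$ of them, since $v$ is not crowded.

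Let $B=v\times Y$, where $v$ is not a leaf. The columns of its frame are given by the children of $v$. Form a table with a column for each child $u$ and a row for each $j\in I(B)$. Each undeleted rung of band $j$ that is old at the children's level gives a segment, made of the cells $(u,j)$ for which it contains the first position of $u$. Its weight is that of the consumers depending on it.

Protect the inherited rungs, apply Lemma~\ref{lem:cut}, and delete the rungs it selects. An unprotected rung lies within $v$ and becomes old exactly at the children's level, so it is unprotected in only one table. Hence all these deletions together drop weight at most $3\eps W$.

Now cut the column of each child $u$ into tiles.
\begin{itemize}
\item Suppose $u$ is live. Its \emph{pins} are the deleted rungs that are old at its level, contain it, and have their band in $I(B)$. Pins of larger band have smaller height. Cut just below the least height of $U(v)$ that is at least $y_a$, for each pin $a$. A tile receives the bands of $I(B)$ strictly between those of its bounding pins. Empty tiles are omitted.
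\item Suppose $u$ is dead, with left wall $x$. Cut so that two heights $y\in U(v)\cap Y$ share a tile exactly when their points $(x,y)$ share a band, or both have $F=0$. The tile receives that band, if there is one.
\end{itemize}
This maintains both properties, and each live slab has at most $k+1$ boxes. The items above a tile in a live column lie at or above its upper pin. Therefore
\begin{equation}\label{eq:above}
\text{if $A$ is in a live column and $j\in I(A)$, the tiles above $A$ have total value less than $t_j$.}
\end{equation}

For a consumer $c\in B$, let $y^-\le y_c\le y^+$ be the nearest heights of $U(v)$. Drop $c$ unless both of the following hold:
\begin{enumerate}
\item[(G1)] in every column, $y^-$ and $y^+$ are heights of the same tile;
\item[(G2)] the functions $\hat F(x_i,\cdot)$ for all walls, and $\hat\mu_C$ for all columns $C$, are constant on $[y^-,y^+]$.
\end{enumerate}
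These conditions fail in $O(\Gamma\lambda^3\log N)$ gaps of $U(v)$, each holding at most $2|v|/\Lambda$ consumers. Over all boxes we drop fewer than $N/(2\log^2N)$ consumers. No more are dropped, so the total loss is as promised.

\paragraph{\underline{Step 4:} Locating the accurate information}
Each survivor $c$, of band $j$, makes the following \emph{queries}.
\begin{itemize}
\item In every box containing $c$, she queries $Q_i$ at that box's heights $y^-$ and $y^+$, for each wall $x_i>x_c$.
\item If she queries $P_{i-1}$ or $Q_{i-1}$ at $y$, she also queries, at $y$, all sketches $P$ of the tile of column $i$ that contains height $y$.
\end{itemize}
A leaf box has only its two outer walls and no tiles. The leaf containing $c$ is a live single position, and there $y^-=y^+=y_c$.

A query at wall $x$ and height $y$ is \emph{fine} if $F(x,y)\ge t_j$, and \emph{coarse} otherwise. Consider a fine query, and let $x'$ be the first wall to the right of $c$ in the box where the query originates. By (G2), the points $(x',y)$ and $(x',y_c)$ share a band. Since
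\[
t_j\le F(x,y)\le F(x',y)\qquad\text{and}\qquad F(x',y_c)\le F(c)<t_{j+1},
\]
all four points are in band $j$. Applying \eqref{eq:two} twice shows that $[x_c,x]$ is covered by rungs on which $c$ depends. All of these are undeleted.

\begin{lemma}\label{lem:where}
Let $c$ be a survivor of band $j$. Every box $B$ that contains $c$, or receives a fine query from her, has $j\in I(B)$. For a fine query at height $y$ and each column $u$ adjacent to its wall, the cell $(u,j)$ is occupied, and the tile $A$ of $u$ at height $y$ has $j\in I(A)$. If the query is on an outer wall of a live box, then $j$ is the band of an inherited rung.
\end{lemma}
\begin{proof}
We go down the tree, assuming $j\in I(B)$.

Suppose $c\in B$. Her column is live, and it has no pin of band $j$ because her rung is undeleted. As $F(x_c,\cdot)$ is non-increasing, she lies below the pins of smaller band and above those of larger band. By (G1) the same is true of the rounded cuts. So her tile receives $j$.

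Now take a fine query at wall $x$, and let $u$ be the column to its right. The rung of band $j$ containing $x$ is undeleted, so by Observation~\ref{obs:old}(b) it occupies $(u,j)$. If $u$ is dead, the claim about $A$ holds by construction. If $u$ is live, its pins contain both its walls. So $y$ lies between the pins of smaller and of larger band, and rounding preserves this because $y\in U(v)$.

Let $u'$ be the column to the left of the wall. If $x_c\notin u'$, then $c$ makes a fine query at height $y$ on the left wall of $u'$, and the previous case applies. Otherwise $u'$ is live. The rung containing $x-1$ is undeleted, hence old, and so it contains $u'$. The argument about pins is then the same.

For an outer wall, apply both parts of Observation~\ref{obs:old} to the slab of $B$ itself. The outer walls of the root receive no fine queries.
\end{proof}

\paragraph{\underline{Step 5:} Answering the queries}
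We answer each query with an interval, for now allowing real endpoints. Let $\tot(A)$ be the exact total value of $A$. In every sketch $P_i$, include the assertion giving the exact value of $\mu_{B_i}(\min Y)$. These assertions satisfy (F1) and (F2).

The answer to a query will depend only on its sketch, its height, and its \emph{kind}. The kind is either ``coarse'' or ``fine of band $j$''. Sort the queries of one kind to one sketch by height. Divide them into maximal \emph{runs} that have the same answer and cross no tile boundary of an adjacent column. We assert the answer only at the first and last height of each run. By monotonicity, this implies the answer at every query of the run. So it suffices to verify (F2) and (F3) for the answers, and to count the runs. Put
\[
M=q\log N/\lambda^{10}.
\]
The interval $[t_j/D^2,\,D^2t_{j+1}]$ contains $O(M)$ powers of $\theta$.

\medskip\noindent\emph{Answers for $P$.}
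Store $U(v)$ in a 2--3 tree, obtained by insertions from the tree of the parent slab. Each node holds one or two keys, and insertions never move a key closer to the leaves. Let $\rho_v(z)\in[0,h]$ be $h$ minus the distance from $z$ to the leaves. Then $\rho_v(z)$ does not increase when we pass to a child slab. Moreover, if three keys have equal $\rho_v$, a key with smaller $\rho_v$ lies between the outer two.

For a region $A$, a base $\zeta\in\{\theta,\Theta\}$ and $y\in U(v)$, define
\[
A^-_\zeta(y)=\max_{z\in U(v),\,z\ge y}\mu_A(z)\,\zeta^{-\rho_v(z)},\qquad
A^+_\zeta(y)=\min_{z\in U(v),\,z\le y}\mu_A(z)\,\zeta^{\rho_v(z)},
\]
and write $\langle A\rangle=[A^-_\zeta(y),A^+_\zeta(y)]$.

\begin{lemma}\label{lem:saw}
\begin{enumerate}
\item[(a)] $\mu_A(y)\in\langle A\rangle\subseteq[\zeta^{-h}\mu_A(y),\zeta^h\mu_A(y)]$.
\item[(b)] $\langle A\cup A'\rangle\supseteq\langle A\rangle\oplus\langle A'\rangle$ for disjoint regions. Replacing $v$ by a child can only shrink $\langle A\rangle$.
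\item[(c)] On a range of heights where $\lfloor\log_\zeta\mu_A\rfloor$ is constant, or where $\mu_A=0$, each of the monotone functions $A^\pm_\zeta$ takes $O(h)$ values.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (a) and (b) follow from the definitions, and (a) settles (c) when $\mu_A=0$. Suppose $A^+_\zeta$ decreases at $z$. The values of $\mu_A$ in the range differ by a factor less than $\zeta$, so $\rho_v(z)\le\rho_v(z')$ for all smaller $z'$ in the range. By the property of three keys, at most two such $z$ have the same $\rho_v$. The argument for $A^-_\zeta$ is symmetric.
\end{proof}

For the tile $A$ of column $i$ at height $y$, parts (a) and (b) give
\begin{equation}\label{eq:saw}
\langle B_{i-1}\rangle\supseteq\langle B_i\rangle\oplus\langle A\rangle\oplus\abv(A),
\end{equation}
where $\langle A\rangle$ is computed in the slab of $A$.

Conditions (F1)--(F3) derive each sketch, and each interval $\tot$, from others in an acyclic way. Let the \emph{rank} of such an object be the number of objects in the longest chain of derivations ending at it. Ranks are $O(\Gamma\log N)$, and so at most $D$.

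Let $P_i$ have rank $p$, and put $e=p\,\Theta^{h+1}t_j$. We answer a query to $P_i$ at height $y$ by
\[
\begin{array}{ll}
[0,\ (B_i)^+_\Theta] &\text{if it is coarse,}\\[2pt]
[(B_i)^-_\theta,\ (B_i)^+_\theta] &\text{if it is fine and }F(x_\gamma,y)\ge t_j\quad(\emph{plain}),\\[2pt]
[(B_i)^-_\theta-e,\ \max\{(B_i)^+_\theta,t_j\}+e] &\text{if it is fine and }F(x_\gamma,y)<t_j\quad(\emph{padded}).
\end{array}
\]
Here and below, negative endpoints are replaced by $0$. Every answer contains $\mu_{B_i}(y)$. So the zero function obeys $P_\gamma$, and Option 1 is available at every leaf.

We check (F2) for a query to $P_{i-1}$. If it is coarse or plain, so are the queries to $P_i$ and to $A$, and \eqref{eq:saw} suffices. If it is padded, there are two cases.
\begin{itemize}
\item If $F(x_i,y)\ge t_j$, the answer of $A$ is plain and that of $P_i$ is padded.
\item Otherwise the answer of $A$ is padded and that of $P_i$ is coarse. The latter lies in $[0,\Theta^ht_j]$, and $(B_i)^-_\theta<t_j$.
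\end{itemize}
In both cases, the error beyond \eqref{eq:saw} is at most one padding $e$ of smaller rank plus $(\Theta^h+1)t_j$. The padding of $P_{i-1}$ covers this.

We now count runs using Lemma~\ref{lem:saw}(c). Coarse answers give $O(hk)$ runs. For the plain answers of band $j$, let $y^*$ be the largest queried height. By Lemma~\ref{lem:sparse}, every nonzero item of $B$ below $y^*$ has value at least $t_j/(2D)$. So at each queried height, $\mu_{B_i}$ either equals $\mu_{B_i}(y^*)$ or lies in $[t_j/(2D),t_{j+1})$. The padded answers with $\mu_{B_i}(y)<\theta^{-h}t_j$ all coincide. Thus the fine answers of one band give $O(hM)$ runs.

\medskip\noindent\emph{Answers for $Q$.}
Associate a sequence of regions with each wall. At the right wall of the root it is empty. Passing from wall $i$ to wall $i-1$ appends column $i$. Passing from wall $i$ to the right wall of a tile $A$ of column $i$ appends the part of that column above $A$.

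Let the sequence be $A_1,\dots,A_\tau$, where $\tau\le D$. Put $g_l=\hat\mu_{A_l}$ and $\Phi=\bigoplus_l\mu_{A_l}$. Consider a query at wall $x$ and height $y$ by a survivor of band $j$. The regions are disjoint and contain every item counted by $F(x,y)$. Their other items at height at least $y$ lie in regions of the second type. So Lemma~\ref{lem:where} and \eqref{eq:above} give
\begin{equation}\label{eq:phi}
F(x,y)\le\Phi(y)\le F(x,y)+Dt_j .
\end{equation}

We combine the $g_l$ along a binary tree. Given a monotone rounding map $\varphi$, put $G_{\{l\}}=\varphi\circ g_l$. For a dyadic interval $L$ of indices with halves $L',L''$, put $G_L=\varphi\circ(G_{L'}\oplus G_{L''})$. Let $\Sigma^\tau$ be the $\oplus$ of the $G_L$ over the maximal dyadic intervals in $\{1,\dots,\tau\}$. Then
\begin{equation}\label{eq:merge}
\Sigma^{\tau+1}\ge\Sigma^\tau\oplus g_{\tau+1}\ \text{ if $\varphi$ rounds up,}\qquad
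\Sigma^{\tau+1}\le\Sigma^\tau\oplus g_{\tau+1}\ \text{ if $\varphi$ rounds down.}
\end{equation}
We use three versions.
\begin{itemize}
\item For $\Sigma_0$, round positive numbers up to a power of $\Theta$.
\item For $\Sigma_+$, round up to a power of $\theta$ that is at least $t_j$.
\item For $\Sigma_-$, round down to a power of $\theta$, and round numbers below $t_j$ to $0$.
\end{itemize}
Each term is rounded fewer than $h$ times, and there are at most $2D$ roundings in all. Hence
\begin{equation}\label{eq:acc}
\Sigma_0\le\Theta^h\Phi,\qquad \theta^{-h}\Phi-2Dt_j\le\Sigma_-\le\Phi,\qquad \Sigma_+\le\theta^h(\Phi+2Dt_j).
\end{equation}
With $E=\Theta^{3h}t_j$, we answer coarse and fine queries respectively by
\[
[0,\ \Theta^{h+1}\Sigma_0]\qquad\text{and}\qquad[\theta^{-h}\Sigma_--\tau E,\ \theta^{h+1}\Sigma_++\tau E].
\]
At the right wall of the root, every answer is $[0,0]$.

We check (F2), letting $\tau$ refer to wall $i$. If the query to $Q_{i-1}$ is coarse, the tile's answer combined with $\abv(A)$ lies in $[0,\Theta^{h+1}g_{\tau+1}]$, and \eqref{eq:merge} suffices. If it is fine, that combination lies in
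\[
[\theta^{-h}g_{\tau+1}-E/2,\ \theta^{h+1}g_{\tau+1}+E/2].
\]
When the query to $Q_i$ is also fine, \eqref{eq:merge} again suffices. When it is coarse, \eqref{eq:phi} and \eqref{eq:acc} show that its answer lies in $[0,E/2]$ and that $\Sigma^\tau_-\le E/2$. The additional $E$ covers these errors.

We check (F3). A query to $\In'$ at height $y$ has $y^-\le y\le y^+$, where $y^\pm$ are the consumer's two heights in the parent box. Both are heights of $A$ by (G1). By (G2), applied to the parent and its ancestors, the three queries have the same kind and $g_1,\dots,g_\tau$ are constant on $[y^-,y^+]$. So $Q[y]$ is contained in the interval that the parent's formula gives at $y$. In the coarse case (F3) now follows from \eqref{eq:merge}. In the fine case it follows from \eqref{eq:merge} and \eqref{eq:above}.

Each $\Sigma$ combines at most $h$ monotone functions. On the queried heights, each of these takes $O(k)$ values in the coarse case and $O(M)$ values in the fine case. So $Q_i$ also has $O(hk)$ coarse runs, and $O(hM)$ fine runs per band.

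\begin{proof}[Proof of Theorem~\ref{thm:core}]
First we show that the labelings are narrow. The occupied cells $(u,j)$ with $j\in I(A)$, for a tile $A$ of column $u$, lie in a single stack. Assign $A$ to that stack, or to any stack if it has no such cell. Split the tiles according to Lemma~\ref{lem:cut}, and arbitrarily within a stack.

By Lemmas~\ref{lem:cut} and~\ref{lem:where}, the fine assertions on the boundary of any resulting set belong to $O(\lambda^3)$ pairs (wall, band). Counting also all coarse and exact assertions of the frame, the boundary carries
\[
O(\lambda^3hM+\Gamma hk)=O(q\log N/\lambda^5)\le S
\]
assertions. The same bound holds for the sketches of each state. A live box has fewer than $\lambda^2$ fine bands on its outer walls, and a dead box has at most one. Each frame has at most $\Gamma(k+1)\le S$ tiles.

Next we move the endpoints into $\mathcal V$. Each endpoint is an integer combination of powers $\theta^a$ with $|a|\le D$, and is at most $N^3$. So the nonzero endpoints lie in $[2^{-\Lambda/2},2^{\Lambda/2}]$. Put $\kappa=1+4/\Lambda$. In an object of rank $p$, replace each upper endpoint $b$ by an element of $\mathcal V\cap[\kappa^{p-1}b,\kappa^pb]$. Replace each lower endpoint $a$ by an element of $\mathcal V\cap[\kappa^{-p}a,\kappa^{1-p}a]$. This preserves (F1)--(F3), and it changes endpoints by a factor of at most $\kappa^D=1+O(1/\lambda)$.

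Finally, consider the leaf of a survivor $c$. There $F(x_c+1,y_c)=F(c)\ge Tt_j$, so her query is fine, and $DE\le F(c)/\lambda$. By \eqref{eq:phi} and \eqref{eq:acc}, her answer lies within a factor $1\pm O(1/\lambda)$ of $F(c)$. Her leaf therefore earns at least $w_c$.
\end{proof}

\section{Hardness}\label{sec:hard}

We now prove Theorem~\ref{thm:hard}. A \emph{page} on $\{1,\dots,\nu\}$ is a matching with no two edges $uv$, $u'v'$ such that $u<u'<v<v'$. Write $\alpha(G)$ for the independence number. We need the following auxiliary fact. We know of no published proof, so Appendix~\ref{app:pcp} gives one.

\begin{lemma}\label{lem:pages}
There are constants $K$ and $\delta>0$ for which the following is NP-hard. Given a graph $G$ on $\{1,\dots,\nu\}$, a partition of its edges into $K$ pages, and an integer $a$, distinguish $\alpha(G)\ge a$ from $\alpha(G)\le a-\delta\nu$.
\end{lemma}

\paragraph{Items and consumers}
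An item with \emph{interval} $[u,v]$ and \emph{time} $t$ is the point $(v,\nu+1-u,t)$. A consumer at \emph{place} $w$ and time $t'$ is the point $(w,\nu+1-w,t')$. She considers the item exactly when $w\in[u,v]$ and $t\ge t'$. Consumers come in \emph{groups} of identical copies, and each group has a \emph{target} in $\{0,\dots,3K\}$.
\begin{itemize}
\item For each vertex $u$, create an item $[u,u]$ with time $(K+1)\nu$. Create $\deg(u)+1$ groups at place $u$ with the same time and target $0$.
\item For each page $g\in\{1,\dots,K\}$, create a \emph{guard item} $[1,\nu]$ with time $g\nu$.
\item For each edge $e=uv$ of page $g$, with $u<v$, create an item $[u,v]$ with time $t_e=g\nu-(v-u)$. At each endpoint create a \emph{guard group} with time $g\nu$ and target $3g$, and an \emph{edge group} with time $t_e$. The edge group has target $3g-2$ at $u$ and $3g-1$ at $v$.
\end{itemize}
Any other edge of page $g$ whose interval contains an endpoint of $e$ is longer than $e$. So an edge group considers exactly the items of its guard group together with the item of $e$.

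Give the items integer labels. A group is \emph{hit} if the least label that it considers equals its target.

\begin{lemma}\label{lem:hits}
The maximum number of groups hit is $H=3|E(G)|+\alpha(G)$. There is a labeling that hits $H$ groups, each through a unique item of least label.
\end{lemma}
\begin{proof}
Let $I$ be the set of vertices whose item has label $0$. No guard or edge group at a place in $I$ is hit. If both guard groups of an edge are hit, its two edge groups see the same least label, so at most one of them is hit. An edge with $0$, $1$ or $2$ endpoints in $I$ therefore yields at most $3$, $2$ or $0$ hits. Adding the vertex groups gives at most $3|E(G)|+|I|-|E(G[I])|\le H$.

Conversely, let $I$ be a maximum independent set. Label the vertex items $0$ on $I$ and $3K+1$ elsewhere. Label the guard item of page $g$ by $3g$. Label each edge item by the target of its edge group at an endpoint outside $I$. This attains the counts above with unique minima.
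\end{proof}

\paragraph{Budgets}
There are $Z\le(3K+1)\nu$ groups. Let $n$ be the number of items and let $R=Cn$ for a large constant $C$.

For $3$-\UDP, a group of target $\ell$ has $R^{3K-\ell}$ consumers with budget $R^\ell$. Label a price $p$ by the least $\ell\ge-1$ with $p\le R^\ell$. A group pays at most $R^{3K}$ if it is hit, and at most $R^{3K-1}$ otherwise. Conversely, pricing label $\ell$ at $R^\ell$ makes every hit group pay $R^{3K}$.

For $3$-\SMP, a group of target $\ell$ has $R^\ell$ consumers with budget $R^{3K-\ell}$. Label a price $p$ by the largest $\ell\le3K+1$ with $p\le R^{3K-\ell}$. A group pays at most $R^{3K}$ if it is hit, and at most $nR^{3K-1}$ otherwise. Conversely, price label $\ell$ at $(1-n/R)R^{3K-\ell}$. A group hit through a unique item can then afford its set, and it pays at least $(1-n/R)R^{3K}$.

In both models $|\opt/R^{3K}-H|\le Z/C$, and the instance has polynomial size. Since $H\le Z=O(\nu)$, Lemma~\ref{lem:pages} gives a constant multiplicative gap once $C$ is large. This proves Theorem~\ref{thm:hard}.

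\section{Open Problems}

Our scheme uses the fact that consumers are listed one by one, which leaves only logarithmically many relevant price levels. Is there a PTAS for $d=2$ when multiplicities are given in binary? We also do not know whether $2$-\UDP{} is NP-hard, or how far the dependence on $\eps$ can be reduced. For $d=3$, our lower bound is a small constant, and we have not determined the best achievable ratio.

\appendix
\section*{Appendix}
\section{Proofs Omitted from Section~\ref{sec:alg}}

\subsection{From Theorem~\ref{thm:core} to Theorem~\ref{thm:main}}\label{app:red}

Remove the consumers with zero budget or an empty consideration set. The largest budget $b$ then satisfies $b\le\opt$.

We also have $\sum_{\mathbf C}b_{\mathbf C}=O(\log 2mn)\,\opt$, by the uniform-price argument of~\cite{GHK}. For \UDP, list the budgets. For \SMP, list each number $b_{\mathbf C}/|S_{\mathbf C}|$ with multiplicity $|S_{\mathbf C}|$. Pricing every item at the $t$-th largest entry shows that this entry is at most $\opt/t$.

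Let $N$ be the least power of two with $N\ge(mn/\eps)^3$ and $\lambda\ge q^{C_0}$. Put $u=\sum_{\mathbf C}b_{\mathbf C}/(N-n)$. Replace $\mathbf C$ by $\lfloor b_{\mathbf C}/u\rfloor$ copies, each of which pays the payment of $\mathbf C$ divided by $b_{\mathbf C}$. Add consumers who never pay until there are $N$ points. Replace coordinates by ranks, placing consumers before items in ties. This preserves the consideration sets.

The true revenue is always at least $u$ times the total payment. Rounding the numbers of copies loses at most $mu$, and the additive error in Theorem~\ref{thm:core} loses $uN/\log^2N$. Together these are at most $\eps\,\opt$. It remains to supply $\mu^*$. Let $p$ be optimal prices.

For \SMP, we may assume $p_i\le b$. The value $\mu_i$ stands for the price $\eta\mu_i$, where $\eta=\eps b/(mn)$. Put $\mu^*_i=\lfloor p_i/((1+3\eps)\eta)\rfloor$.

For \UDP, first raise all prices to at least $\eps b/m$, which loses at most $\eps b$. The value $\mu_i$ stands for the price $b/(\eps\mu_i)$, and the value $0$ for any price above $b$. Put $\mu^*_i=\lceil b/(\eps(1-3\eps)p_i)\rceil$ if $p_i\le b$, and $\mu^*_i=0$ otherwise.

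In both cases $\sum_i\mu_i^*\le N/2$. Suppose a consumer pays $\pi$ under $p$. For every value of $F$ within a factor $1\pm3\eps$ of her $F^*$, she still buys, and she pays at least $(1-O(\eps))\pi-\eps b/m$. Theorem~\ref{thm:core} therefore gives revenue $(1-O(\eps))\opt$ in time $N^{O(1)}=f(\eps)(m+n)^{O(1)}$. \qed

\subsection{Proof of Lemma~\ref{lem:sparse}}\label{app:sparse}

Write $f_i=F^*(x_i,y_i)$. For $\oplus=\max$, set to zero each value with $\mu^*_i<f_i$. This leaves $F^*$ unchanged.

For $\oplus=+$, consider each item with $0<\mu^*_i<f_i/\log^2N$. Independently give it the value $a_i=\lceil f_i/\log^2N\rceil$ with probability $\mu_i^*/a_i$, and the value $0$ otherwise. A quadrant of total value $f$ keeps its expectation, and each of its random terms is at most $2f/\log^2N$. By the Chernoff bound, its total changes by more than $\eps f$ with probability at most $2\exp(-\eps^2\log^2N/6)$. A union bound over the $N^2$ quadrants finishes the proof. \qed

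\subsection{Proof of Lemma~\ref{lem:cut}}\label{app:cut}

Put $L=\lceil\log(\Gamma k)\rceil=O(q\log\lambda)$ and $r=Cq^2L^4$ for a large constant $C$. By the choice of $C_0$ we have $r\le\lambda^{1/10}$. Add the average unprotected weight to each unprotected segment, using unit weights if all weights are zero. Each of these segments now carries at least a $1/(2\Gamma k)$ fraction of their total weight.

We recurse on a union $Z$ of current stacks. Every remaining segment that meets $Z$ either belongs to a protected set $H$, or is \emph{free} and contained in $Z$. Initially $Z$ is the whole table. Let $w$ be the weight of the free segments. First move to $H$ the at most $r^2$ free segments of weight greater than $w/r^2$.

If free segments remain, sample $r$ of them independently in proportion to weight. A rectangle of cells that meets free weight more than $3Lw/r$ avoids the sample with probability at most $e^{-3L}$. There are at most $(\Gamma k)^2$ rectangles, so some sample meets all such rectangles. Delete this sample, at cost at most $w/r$.

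In each column of the table take the maximal runs that avoid the sample, and merge identical runs in consecutive columns. This produces $O(r)$ rectangles, whose horizontal contact graph is planar. Charge each free segment to the rectangle containing its leftmost cell. By the planar separator theorem~\cite{LT}, removing $O(\sqrt r)$ rectangles leaves two non-adjacent groups, each with charge at most $2w/3$. Delete the free segments that meet a removed rectangle, at cost $O(Lw/\sqrt r)$.

Split $Z$ into its part in the first group and the rest. No stack and no remaining free segment is divided. A newly separated pair of occupied cells has a cell of $H$ on the left or right side of a removed rectangle. There are $O(|H|\sqrt r)$ such pairs.

The recursion has depth $O(L)$, so $|H|\le\lambda^2+O(Lr^2)\le2\lambda^2$ throughout. The fraction of weight deleted is $O(L^2/\sqrt r)\le\eps$. Every set has $O(L\lambda^2\sqrt r)\le\lambda^3/2$ separated pairs.

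When no free segment remains, each column of $Z$ has at most $|H|$ occupied cells, which gives (a). Split off the stacks of $Z$ one at a time from left to right. This adds at most $2|H|$ separated pairs to any set, which gives (b). \qed

\section{Omitted Hardness Proofs}\label{app:pcp}

We prove Lemma~\ref{lem:pages}. We arrange the usual algebraic PCP~\cite{ALMSS,BSS} so that all queries are translations, and then simulate translations by increasing maps. The notation of this appendix is independent of Section~\ref{sec:alg}.

A \emph{$(k,s)$-system} has an ordered finite set $V$ and $k$ strictly increasing partial maps $\psi_i:V\to V$, where $\psi_1$ is the identity. Each $v\in V$ has a circuit $\phi_v$ of size at most $s$, inputs included, which reads the labels of those $\psi_iv$ that are defined. The \emph{gap} is the least fraction of circuits rejecting a labeling. Constants in this appendix may depend on $k$.

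We use the following three results.
\begin{itemize}
\item \emph{Monotone expanders}~\cite{BY}. There are absolute constants $k_0$ and $c>0$ such that, for every large $n$, one can construct in polynomial time $k_0$ increasing partial maps of $[n]$ under which every set $A$ with $|A|\le n/2$ has at least $(1+c)|A|$ images.
\item \emph{Low-degree test}~\cite{ALMSS}. Let $p\ge C\Delta^3$ be prime and let $\eta$ be below an absolute constant. Let $f:\mathbb F_p^D\to\mathbb F_p$, and let $g_{x,h}$ be univariate polynomials of degree at most $\Delta$. If $\Pr_{x,h,t}[g_{x,h}(t)\ne f(x+th)]\le\eta$, then $f$ is $2\eta$-close to a polynomial of degree at most $\Delta$.
\item \emph{Linearity test}~\cite{BLR}. If $f:\mathbb F_2^D\to\mathbb F_2$ has $\Pr_{a,a'}[f(a)+f(a')\ne f(a+a')]\le\eta$, then $f$ is $O(\eta)$-close to a linear function.
\end{itemize}
The low-degree test extends to tuples of functions, with distance $4\eta$. Indeed, every linear combination passes the test, and the nearest polynomial depends linearly on the combination. At any point where the tuple differs from its decoding, at least half of the combinations differ from theirs.

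\subsection{From translations to increasing maps}

A \emph{shift verifier} has finite sets $H$ and $T$, a group $A=\mathbb F_p^D$, and tables $f(v,x)$ and $g(v,h,x)$. It picks $(v,h,t,x)\in V\times H\times T\times A$ uniformly. It then reads $g(v,h,x)$ and a constant number of entries $f(\psi_{i_l}v,\,x+a_l)$. The indices $i_l$ are fixed, undefined entries are skipped, and each $a_l$ depends only on $(v,h,t)$. The test applied to the entries may depend on all four choices.

\begin{lemma}\label{lem:shift}
A shift verifier can be turned into a system with $O(1)$ maps on $|V||H||T|(2Dp^2)^D$ elements. Each label is a pair of table entries, and each circuit performs at most one test and $O(1)$ comparisons. The system is satisfiable if some tables always pass. Its gap is at least a constant times the least rejection probability.
\end{lemma}
\begin{proof}
The elements are the tuples $(v,h,t,b,y)$ in lexicographic order, where $b\in[0,p)^D$ and $y\in[0,2Dp)^D$ are integer vectors. The intended label is $(f(v,y\bmod p),\,g(v,h,y\bmod p))$. The circuit makes three checks.
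\begin{enumerate}
\item The first entry is unchanged when an expander map is applied to $(h,t,b)$.
\item The second entry is unchanged when an expander map is applied to $(t,b)$.
\item If $z=y-b$ lies in $[0,2Dp-p]^D$, the test $(v,h,t,y\bmod p)$ passes. It takes $g$ from the element's own label, and its $l$-th entry of $f$ from the element
\[
\big(\psi_{i_l}v,\ h,\ t,\ b,\ z+((b+a_l)\bmod p)\big).
\]
\end{enumerate}
On sets too small for the expander, use the successor and predecessor maps. All these maps are increasing, and the intended labels prove completeness. Checks 1 and 2 are the expander replacement of~\cite{PY}.

Suppose a labeling violates an $\eta$ fraction of the circuits. Let $\bar f(v,y)$ and $\bar g(v,h,y)$ be the most frequent first and second entries. Any other entry is held by at most half of the relevant copies, so a constant fraction of its holders fail check 1 or 2. Hence only an $O(\eta)$ fraction of the labels differ from $(\bar f,\bar g)$. The maps are injective, so $(\bar f,\bar g)$ fails check 3 on an $O(\eta)$ fraction of the elements.

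Check 3 is active on at least half of the elements. Fix $z$ and restrict $\bar f,\bar g$ to $z+[0,p)^D$, which contains each residue once. This defines tables on $A$, whose tests are exactly the instances of check 3 with that $z$. For some $z$, these tables are rejected with probability $O(\eta)$.
\end{proof}

\subsection{Shrinking the labels}

\begin{lemma}\label{lem:shrink}
A $(k,s)$-system can be turned into
\begin{enumerate}
\item[(a)] an $(O(1),\mathrm{polylog}\,s)$-system that is $s^{O(1)}$ times larger, or
\item[(b)] an $(O(1),O(1))$-system that is $2^{s^{O(1)}}$ times larger.
\end{enumerate}
Both transformations take time polynomial in their output, preserve satisfiability, and reduce the gap by at most a constant factor.
\end{lemma}
\begin{proof}
In each case we give a shift verifier and apply Lemma~\ref{lem:shift}. Call $v$ \emph{good} if the rejection probability conditioned on each $\psi_iv$ is at most a small constant $\eta$. The fraction of elements that are not good is at most a constant times the overall rejection probability. So it suffices to decode labels that satisfy $\phi_v$ for every good $v$.

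(a) Write $\phi_v$ as a 3-CNF formula with $O(s)$ auxiliary bits. The element $v$ \emph{owns} these bits and its label. Index the bits owned by $v$, and also its clauses, by $\Omega=\{0,\dots,\kappa-1\}^r$, repeating clauses as needed. Here $\kappa=\lceil\log s\rceil$ and $r=O(\log s/\log\log s)$. Put $D=2r$ and write $x=(x',x'')$. Take low-degree extensions of the following functions, for $l=1,2,3$:
\begin{itemize}
\item $X_v(x')$, the bit $x'$ owned by $v$;
\item $Y_{v,l}(x'')$, the value of the $l$-th variable of clause $x''$;
\item $b_{v,l}(x'')$, the value that makes the corresponding literal true;
\item $E_{v,i,l}(x)$, the indicator that this variable is bit $x'$ of $\psi_iv$.
\end{itemize}
The last two are known to the verifier. For a satisfying labeling, the polynomials
\[
E_{v,i,l}\cdot(X_{\psi_iv}-Y_{v,l})\qquad\text{and}\qquad\prod_{l=1}^3(Y_{v,l}-b_{v,l})
\]
vanish on $\Omega^2$. By division with remainder, each equals $\sum_{a=1}^DQ_a(x)\prod_{z=0}^{\kappa-1}(x_a-z)$ for suitable polynomials $Q_a$. All degrees are at most some $\Delta=\Theta(D\kappa)$. Choose a prime $p=\Theta(\Delta^3)$ large enough for the low-degree test.

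The entry $f(v,x)$ lists the values at $x$ of $X_v$, the $Y_{v,l}$, and all the $Q_a$. The entry $g(v,h,x)$ lists their restrictions to the line $x+th$. With $H=A$ and $T=\mathbb F_p$, the verifier checks that:
\begin{itemize}
\item $g(v,h,x)$ evaluated at $t$ equals $f(v,x+th)$;
\item $X_v$ agrees at $x$ and $x+(0,h'')$, and each $Y_{v,l}$ agrees at $x$ and $x+(h',0)$;
\item the division identities hold at $x$.
\end{itemize}
The tests have size $\mathrm{polylog}\,s$, and $p^D=s^{O(1)}$.

If $v$ is good, the tables of all $\psi_iv$ are $4\eta$-close to tuples of polynomials of degree at most $\Delta$. These polynomials satisfy each checked identity with probability $1-O(\eta)>3\Delta/p$, and hence identically. So the $X$'s depend only on $x'$, the $Y$'s depend only on $x''$, and the displayed polynomials vanish on $\Omega^2$. Decode bit $x'$ of $u$ as $1$ if $X_u(x',0)=1$, and as $0$ otherwise. Each clause of $v$ has an $l$ with $Y_{v,l}=b_{v,l}$, and its $l$-th variable is decoded to that value.

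(b) Let $w_v\in\mathbb F_2^s$ list the inputs and gates of $\phi_v$. Acceptance is expressed by $O(s)$ equations of the form $\langle w_v\otimes w_v,a\rangle=\beta$. Take $A=\mathbb F_2^{s\times s}$, with intended table $f(v,x)=\langle w_v\otimes w_v,x\rangle$. We do not use $g$ or $T$. Write $\partial_a=f(v,x+a)+f(v,x)$. The verifier's choice $h$ encodes the random data for these checks:
\begin{itemize}
\item $\partial_a+\partial_{a'}=\partial_{a+a'}$ for random $a,a'$;
\item $\partial_{\mathrm{diag}\,u}\,\partial_{\mathrm{diag}\,u'}=\partial_{u\otimes u'}$ for random vectors $u,u'$;
\item $\partial_a=\beta$ for a random linear combination $(a,\beta)$ of the equations;
\item for each $i$, a random parity of the label of $\psi_iv$ is the same in $w_v$ and in $w_{\psi_iv}$. Each side is read as some $\partial_{\mathrm{diag}\,u}$ in its own table.
\end{itemize}
Let $v$ be good. Fixing a suitable $x$ in the first check shows that each relevant table is $O(\eta)$-close to an affine function $\langle M,x\rangle+c$. Thus, for every fixed $a$, we have $\partial_a=\langle M,a\rangle$ with probability $1-O(\eta)$. Put $w=\mathrm{diag}\,M$. If $M\ne w\otimes w$, the second check fails with probability at least $1/4-O(\eta)$. A false equation or an inconsistent label is then caught with probability at least $1/2-O(\eta)$. So reading each element's label from its own vector $w$ satisfies $\phi_v$.
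\end{proof}

\subsection{Proof of Lemma~\ref{lem:pages}}

A SAT instance of size $n$ is a system with one element and gap $0$ or $1$. Apply Lemma~\ref{lem:shrink}(a) twice, which gives $s=(\log\log n)^{O(1)}$, and then apply part (b). The result is an $(O(1),O(1))$-system of polynomial size whose gap is either $0$ or $\Omega(1)$.

Form the graph of~\cite{FGLSS}. Its vertices are the pairs $(v,\sigma)$, ordered lexicographically, where $\sigma$ is an accepted assignment to the labels read by $\phi_v$. Two pairs are adjacent if they conflict. The independence number is the largest number of circuits that can be satisfied together. Every edge has the form $(v,\sigma)\to(\psi_j^{-1}\psi_iv,\sigma')$. Classifying the edges by $(i,j,\sigma,\sigma')$ partitions them into $O(1)$ increasing partial maps.

Subdivide every edge twice. This raises the independence number by exactly the number of edges~\cite{Poljak}. List the original vertices first, followed by one block for each class. Within a block, list the edges in decreasing order of their tails, keeping the two new vertices of each edge adjacent.

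The edges from the tails to a block are nested, so they form a page. The same is true of the edges from the heads, since the class is increasing. All middle edges together form one more page. We obtain $O(1)$ pages on $O(|V|)$ vertices, and the independence numbers in the two cases differ by $\Omega(|V|)$. \qed

\end{document}
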